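\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
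\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Direct images without good filtrations]{Direct images of coherent analytic $\mathcal D$-modules without good filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study direct images of coherent $\cD$-modules on complex manifolds when no global good filtration is available. We show that Kashiwara's coherence theorem fails in this generality, already for a locally free module on $\PP^1\times\PP^1$. More precisely, a projective morphism with connected source preserves coherence over all open subsets of the target if and only if it is finite or constant. In the other direction, we prove the coherence theorem for arbitrary proper maps under a weaker hypothesis, which only involves the derivatives along the target.

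\tableofcontents

\section{Introduction}
Much of complex geometry rests on the principle that finiteness is preserved by proper maps. Its basic form is Grauert's theorem \cite{Gra60}: the direct images of a coherent analytic sheaf under a proper holomorphic map are coherent. Coherence is a local condition, and nothing global is required of the sheaf.

Systems of linear partial differential equations are described by coherent modules over the sheaf $\cD_X$ of holomorphic differential operators, and their direct image $f_+$ describes integration along the fibres. Here the counterpart of Grauert's theorem carries an additional, global, hypothesis. A coherent $\cD_X$-module is called \emph{good} if, near every compact subset of $X$, it is generated by a coherent $\cO_X$-submodule. Equivalently, it has a good filtration near every compact subset.

\begin{theorem}[{\cite[Section 4.7]{Kas03}}]\label{thm:kashiwara}
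Let $f\colon X\to Y$ be a proper holomorphic map of complex manifolds, and let $\cM$ be a good $\cD_X$-module. Then the cohomology sheaves of $f_+\cM$ are coherent $\cD_Y$-modules, and their characteristic varieties are contained in
\begin{equation}\label{eq:estimate}
\{(f(x),\zeta)\in T^*Y \;:\; x\in X,\ (x,f^*\zeta)\in\Char\cM\}.
\end{equation}
\end{theorem}

The comparison with Grauert's theorem leaves the following question.

\begin{question}\label{q:main}
Is $f_+\cM$ coherent for every proper map $f$ and every coherent $\cD_X$-module $\cM$?
\end{question}

To our knowledge, neither a proof nor a counterexample has appeared. This paper has three aims. We answer Question \ref{q:main} in the negative. We then prove a coherence theorem under a hypothesis weaker than goodness. Combining the two, we determine all the projective morphisms for which goodness can be dropped.

\subsection{Good filtrations and finiteness: Motivations}
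On an algebraic variety, local generators of a coherent $\cD$-module extend to a global $\cO$-coherent generating subsheaf. The algebraic direct image theorem therefore needs no extra hypothesis (see \cite{HTT08}). In the analytic topology local generators still exist, but there is no way to extend them.

The coherence statement of Theorem \ref{thm:kashiwara} goes back to Kashiwara \cite{Kas76}, for projective morphisms and modules with a global good filtration. It was developed further by Malgrange \cite{Mal85} and Houzel--Schapira \cite{HS84}. Schapira and Schneiders \cite{SS94} extended it to relative $\cD$-modules and to elliptic pairs. Their theorem relaxes properness and retains goodness, and goodness is still part of the recent relative theory \cite{FMS22}.

The main case in which the hypothesis is known to be superfluous is due to Malgrange, who proved that every \emph{holonomic} module has a global good filtration \cite{Mal96,Mal04}. It is also known that coherent modules which are not good exist, an observation attributed to Deligne. We produce such modules from a monodromy which raises the order of operators without bound. This should be regarded as a variant of Deligne's example, and we do not claim the existence of non-good modules as new. Our concern is with their direct images.

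In a different setting, Esnault and Kerz \cite{EK26} have recently shown that Grauert's theorem fails in o-minimal complex geometry. Their argument also uses families of local systems.

\subsection{Direct images beyond good modules}
Our first result answers Question \ref{q:main}.

\begin{theorem}[Corollary \ref{cor:P1}]\label{thm:intro-example}
Let $p\colon\PP^1\times\PP^1\to\PP^1$ be the second projection. There is a locally free $\cD_{\PP^1\times\PP^1}$-module $\cM$ of rank $4$ such that no stalk of $\cH^1(p_+\cM)$ is finitely generated.
\end{theorem}

The transition matrices of this module involve a vector field along the target of $p$. Our second result shows that only the derivatives in these directions can cause trouble. We write $\cD_{X\times Y/Y}\subset\cD_{X\times Y}$ for the subring generated by functions and by vector fields along $X$.

\begin{definition}\label{def:along}
Let $\cM$ be a coherent $\cD_{X\times Y}$-module whose support is proper over $Y$. We say that $\cM$ is \emph{good along $Y$} if, locally on $Y$, it is generated by a $\cD_{X\times Y/Y}$-submodule of finite type.
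\end{definition}

\begin{theorem}[Theorem \ref{thm:positive}]\label{thm:intro-positive}
Let $p\colon X\times Y\to Y$ be the projection. If $\cM$ is good along $Y$, then $p_+\cM$ is coherent.
\end{theorem}

Through the graph embedding, this applies to any proper map, and it contains the coherence statement of Theorem \ref{thm:kashiwara}. When $Y$ is a point, it applies to every coherent module with compact support. The proof adapts the simplicial resolutions of Forster--Knorr \cite{FK71} and uses the finiteness theorem of Kiehl--Verdier \cite{KV71}. Nuclear maps are also the tool behind \cite{HS84} and \cite{SS94}.

\subsection{Applications: the projective morphisms which preserve coherence}
Theorem \ref{thm:intro-example} reflects the general behaviour of projective morphisms.

\begin{theorem}[Theorem \ref{thm:classification}]\label{thm:intro-classification}
Let $f\colon X\to Y$ be a projective morphism of complex manifolds, with $X$ connected. The following are equivalent:
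\begin{enumerate}
\item For every open subset $V\subset Y$ and every coherent $\cD$-module $\cM$ on $f^{-1}(V)$, the direct image $f_+\cM$ is coherent.
\item The map $f$ is finite or constant.
\end{enumerate}
\end{theorem}

In particular, coherence fails for the blow-up of a point on a surface. For generically finite maps, our counterexamples satisfy
\[
\dim\Char\cM=\dim X+1.
\]
By Malgrange's theorem, this is the smallest possible dimension. Projectivity is used to construct the counterexamples, and we do not classify the non-projective proper maps which preserve coherence.

\subsection{Linear overview}
Section \ref{sec:remarks} recalls the facts on $\cD$-modules that we need. There we also study locally free modules under finite covers, and introduce a local system of infinite rank on an elliptic curve.

In Section \ref{sec:negative} we construct the counterexamples, first on products, then for arbitrary projective fibrations, and finally for generically finite maps.

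In Section \ref{sec:positive} we prove Theorem \ref{thm:intro-positive} and deduce Theorem \ref{thm:intro-classification}.

\subsection{Notation}
Manifolds are complex, Hausdorff and second countable. Modules over rings of differential operators are right modules unless stated otherwise, and ``of finite type'' means locally finitely generated. For $f\colon X\to Y$ proper on the support of $\cM$, we set
\[
\cD_{X\to Y}=\cO_X\otimes_{f^{-1}\cO_Y}f^{-1}\cD_Y,
\qquad
f_+\cM=Rf_*\bigl(\cM\Lotimes_{\cD_X}\cD_{X\to Y}\bigr).
\]
We keep the name $f$ for the restriction of $f$ over an open subset of $Y$. A complex is called \emph{coherent} if its cohomology sheaves are coherent. A map $f$ is \emph{projective} if $Y$ is covered by open sets $V$ such that $f^{-1}(V)$ has a closed embedding in some $\PP^N\times V$ over $V$.

\section{Some remarks on coherent $\cD$-modules}\label{sec:remarks}

\subsection{Reminder on coherence and direct images}
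Let $\cA$ be either $\cD_X$ or $\cD_{X\times Y/Y}$. We use the following standard facts, for which we refer to \cite{Kas03} and \cite{Bjo93}.
\begin{itemize}
\item[(C1)] The sheaf $\cA$ is coherent and has Noetherian stalks. An increasing sequence of coherent submodules of a coherent $\cA$-module is locally stationary.
\item[(C2)] An $\cO$-submodule of finite type of a coherent $\cA$-module is $\cO$-coherent. In particular, a coherent $\cA$-module is locally generated by a coherent $\cO$-submodule.
\item[(D1)] For proper maps, $(f\circ g)_+\simeq f_+\circ g_+$.
\item[(D2)] Let $i\colon W\to Y$ be a closed embedding with ideal $\cI$. Then $\cD_{W\to Y}$ is locally free and non-zero over $\cD_W$. The functor $i_+$ is exact and preserves coherence. For every $\cD_W$-module $\cK$, the sections of $i_+\cK$ killed by $\cI$ form the $\cO_W$-module $\cK$.
\end{itemize}
We also need a standard consequence of Remmert's proper mapping theorem.
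\begin{itemize}
\item[(G)] Let $f\colon X\to Y$ be proper, with $X$ connected, and let $r$ be the maximal rank of $df$. Then $W=f(X)$ is an irreducible analytic set of dimension $r$. There is a closed analytic subset $\Sigma\subset W$ of dimension less than $r$ such that $W\setminus\Sigma$ is smooth and $X\setminus f^{-1}(\Sigma)\to W\setminus\Sigma$ is a proper submersion.
\end{itemize}
For $\Sigma$ one takes the union of the singular locus of $W$ and the image of the locus where $df$ has rank less than $r$.

\begin{lemma}\label{lem:finite}
If $f$ is finite, the conclusions of Theorem \ref{thm:kashiwara} hold for every coherent $\cD_X$-module.
\end{lemma}
\begin{proof}
By (C2), the module is generated by a coherent $\cO$-submodule on a neighbourhood of the finite set $f^{-1}(y)$. Since $f$ is proper, this neighbourhood contains $f^{-1}(V)$ for some neighbourhood $V$ of $y$. We apply Theorem \ref{thm:kashiwara} over $V$.
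\end{proof}

\subsection{Locally free modules and finite covers}
The inverse image of a coherent $\cD$-module under a ramified cover need not be coherent. Part (2) of the next lemma provides a substitute for it.

\begin{lemma}\label{lem:covers}
Let $g\colon S\to T$ be a finite surjective map of degree $d$ between connected manifolds, and let $B\subset T$ be its branch locus.
\begin{enumerate}
\item If $\cN$ is a locally free $\cD_S$-module of rank $r$, then $g_+\cN$ is a locally free $\cD_T$-module of rank $rd$, placed in degree $0$.
\item Let $\cM$ be a locally free $\cD_T$-module of rank $r$ which is free on an open neighbourhood $U$ of $B$. Then there is a locally free $\cD_S$-module $\cN$ of rank $r$ such that $\cM$ is a direct summand of $g_+\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $g$ is flat, so $g_*\cO_S$ is locally free of rank $d$. We have
\[
g_+\cD_S\simeq g_*\cD_{S\to T}\simeq g_*\cO_S\otimes_{\cO_T}\cD_T.
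\]
A locally free module on $S$ is free over the preimage of a small neighbourhood of any point of $T$. This proves (1).

For (2), fix an isomorphism $\cM|_U\simeq\cD_U^r$. Over $T\setminus B$ the map $g$ is a covering, so $\cD_S=g^{-1}\cD_T$ there. We define $\cN$ by gluing $g^{-1}\cM$ on $g^{-1}(T\setminus B)$ to $\cD_S^r$ on $g^{-1}(U)$, through the chosen isomorphism. Then
\[
(g_+\cN)|_{T\setminus B}\simeq g_*g^{-1}\cM,
\qquad
(g_+\cN)|_U\simeq g_*\cO_S\otimes_{\cO_U}\cD_U^r.
\]
We define $\cD_T$-linear maps $\cM\to g_+\cN\to\cM$ as follows. Over $T\setminus B$, they are the diagonal map and the sum over the sheets. Over $U$, they are induced by the unit $\cO_T\to g_*\cO_S$ and by the trace $g_*\cO_S\to\cO_T$. The two definitions agree over $U\setminus B$, and the composite is multiplication by $d$.
\end{proof}

\subsection{A local system on an elliptic curve}
For the rest of the paper we fix $q\in\CC$ with $0<|q|<1$, and we set $E=\CC^*/q^{\ZZ}$. Let $\varpi\colon\CC^*\to E$ be the quotient map, and let $\chi\colon\pi_1(E)\to\ZZ$ be the surjection which classifies this covering.

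\begin{construction}\label{con:twist}
Consider the matrix
\[
A=A(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix}\in\mathrm{SL}_2(\CC[t]).
\]
Let $\LL$ be the sheaf on $E$ whose sections over $U$ are the locally constant functions $s\colon\varpi^{-1}(U)\to\CC[t]^2$ with $s(qz)=As(z)$. It is a local system of free $\CC[t]$-modules of rank $2$. With a suitable sign convention, its monodromy along $\gamma$ is $A^{\chi(\gamma)}$.

Let $u\colon X\to E$ be a holomorphic map, and let $\cN$ be a coherent $\cD_X$-module with a $\cD_X$-linear endomorphism $t$. We set
\[
\cN^{\LL}=u^{-1}\LL\otimes_{\CC[t]}\cN.
\]
This $\cD_X$-module is locally isomorphic to $\cN^2$. Hence it is coherent, with the same characteristic variety as $\cN$.
\end{construction}

\begin{lemma}\label{lem:nosubsheaf}
Let $X$ be a connected manifold, and let $u\colon X\to E$ be a holomorphic map such that $\chi\circ u_*\colon\pi_1(X)\to\ZZ$ is non-zero. Then, for every line bundle $\cL$ on $X$, the $\cO_X$-module $u^{-1}\LL\otimes_\CC\cL$ has no non-zero submodule of finite type.
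\end{lemma}
\begin{proof}
Let $\cG$ be a submodule of finite type. For $x\in X$, let $W_x\subset(u^{-1}\LL)_x$ be the smallest $\CC$-subspace such that $\cG_x\subset W_x\otimes_\CC\cL_x$.

On a small connected open set $U$, trivialize $u^{-1}\LL$ and $\cL$. We may assume that $\cG|_U$ is generated by finitely many holomorphic maps $s_i$ from $U$ to a finite-dimensional subspace of $\CC[t]^2$. A linear form $\ell$ on $\CC[t]^2$ kills $W_x$ if and only if all the functions $\ell\circ s_i$ vanish near $x$. By the identity theorem, this does not depend on $x\in U$. Thus the spaces $W_x$ form a local subsystem of $u^{-1}\LL$ of finite rank over $\CC$.

By hypothesis, the monodromy group of $u^{-1}\LL$ contains $A^k$ for some $k\geq1$. If $\cG\neq0$, then $A^k$ preserves a non-zero finite-dimensional subspace of $\CC[t]^2$, so it has an eigenvalue $\lambda\in\CC^*$. Since $\det A^k=1$, we get $\tr A^k=\lambda+\lambda^{-1}\in\CC$. However, the relation $\tr A^{k+1}=t\tr A^k-\tr A^{k-1}$ shows that $\tr A^k$ has degree $k$ in $t$. Hence $\cG=0$.
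\end{proof}

\section{Non-coherent direct images}\label{sec:negative}
We apply Construction \ref{con:twist} in two ways. For fibrations, $t$ acts through a vector field on the base, and we find too many submodules in the direct image. For generically finite maps, $t$ acts through a vector field on $E$, and we show that coherence of the direct image would contradict Lemma \ref{lem:nosubsheaf}.

\subsection{The case of a product}
Let $Y$ be a connected manifold with a holomorphic vector field $\xi$ which is not identically zero. Let $u\colon E\times Y\to E$ and $p\colon E\times Y\to Y$ be the projections. Let $t$ act on the right module $\cD_{E\times Y}$ by left multiplication by $\xi$. Then
\[
\cM_\xi=(\cD_{E\times Y})^{\LL}
\]
is a locally free $\cD_{E\times Y}$-module of rank $2$.

\begin{proposition}\label{prop:product}
For every $y\in Y$, there is an injective map of $\cD_{Y,y}$-modules
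\[
\bigoplus_{m\in\ZZ}\cD_{Y,y}/(\xi-q^m-q^{-m})\cD_{Y,y}\longrightarrow\cH^1(p_+\cM_\xi)_y,
\]
and every summand on the left is non-zero. In particular, $\cH^1(p_+\cM_\xi)_y$ is not finitely generated.
\end{proposition}
\begin{proof}
Write $D=\cD_{Y,y}$. Let $\cF$ be the restriction to $E\times\{y\}$ of the sheaf
\[
\cM_\xi\Lotimes_{\cD_{E\times Y}}\cD_{E\times Y\to Y}\simeq u^{-1}\LL\otimes_{\CC[t]}\cD_{E\times Y\to Y}.
\]
Since $p$ is proper, $\cH^1(p_+\cM_\xi)_y\simeq H^1(E,\cF)$.

Let $\cG$ be the restriction of $(\cD_{\CC^*\times Y\to Y})^2$ to $\CC^*\times\{y\}$. By the definition of $\LL$, there is a sequence of sheaves of right $D$-modules on $E$,
\[
0\longrightarrow\cF\longrightarrow\varpi_*\cG\xrightarrow{\ \delta\ }\varpi_*\cG\longrightarrow0,
\qquad
(\delta s)(z)=s(qz)-A(\xi)s(z).
\]
It is exact. Indeed, over an evenly covered open set, the equation $\delta s=s'$ is solved by choosing $s$ on one sheet and proceeding recursively in both directions. Setting $\Gamma=\Gamma(\CC^*,\cG)$, we obtain an injection
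\[
\Gamma/\delta\Gamma\longrightarrow H^1(E,\cF).
\]

Choose coordinates at $y$. Over any compact annulus, an element $s\in\Gamma$ is a finite sum $\sum_\beta s_\beta\otimes\partial^\beta$. Each $s_\beta$ is a $\CC^2$-valued function, holomorphic on the product of a neighbourhood of the annulus with a neighbourhood of $y$. Taking the coefficient of $z^m$ in the Laurent expansion therefore defines a right $D$-linear map $c_m\colon\Gamma\to D^2$, which commutes with the left action of $\xi$. For $s\in\Gamma$ and $v\in D^2$, we have
\[
c_m(\delta s)=\bigl(q^m-A(\xi)\bigr)c_m(s),
\qquad
\delta(z^m\otimes v)=z^m\otimes\bigl(q^m-A(\xi)\bigr)v.
\]
Moreover, $c_m(z^{m'}\otimes v)$ is $v$ if $m=m'$, and is zero otherwise. It follows that the maps $v\mapsto z^m\otimes v$ induce an injection
\[
\bigoplus_{m\in\ZZ}\coker\bigl(q^m-A(\xi)\colon D^2\to D^2\bigr)\longrightarrow\Gamma/\delta\Gamma.
\]

For $\lambda\in\CC^*$ we have
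\[
\lambda-A(\xi)=\begin{pmatrix}\lambda-\xi&1\\-1&\lambda\end{pmatrix},
\]
and the map $(a,b)\mapsto a-\lambda^{-1}b$ identifies its cokernel with $D/(\xi-\lambda-\lambda^{-1})D$. Since $Y$ is connected, the germ of $\xi$ at $y$ is non-zero, so $\xi-\lambda-\lambda^{-1}$ has order $1$. The order is additive on $D$, so this operator has no right inverse and the cokernel is non-zero.

Finally, $D$ is Noetherian. A finitely generated $D$-module therefore cannot contain an infinite direct sum of non-zero submodules.
\end{proof}

\begin{corollary}\label{cor:P1}
Let $(Y,\xi)$ be as above, and let $p'\colon\PP^1\times Y\to Y$ be the projection. There is a locally free $\cD_{\PP^1\times Y}$-module $\cP_\xi$ of rank $4$ such that every stalk of $\cH^1(p'_+\cP_\xi)$ contains an infinite direct sum of non-zero submodules.
\end{corollary}
\begin{proof}
Choose a double cover $E\to\PP^1$, let $\pi\colon E\times Y\to\PP^1\times Y$ be the induced map, and set $\cP_\xi=\pi_+\cM_\xi$. This module is locally free of rank $4$ by Lemma \ref{lem:covers}(1), and $p'_+\cP_\xi\simeq p_+\cM_\xi$ by (D1).
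\end{proof}

Taking $Y=\PP^1$ with any non-zero vector field, we obtain Theorem \ref{thm:intro-example}.

\subsection{Projective fibrations}
In a general family, vector fields on the base do not lift to the total space. Lemma \ref{lem:covers} allows us to transport the previous example nonetheless.

\begin{proposition}\label{prop:fibration}
Let $f\colon X\to Y$ be projective, with $X$ connected and $0<\dim f(X)<\dim X$. Then there are an open subset $V\subset Y$ and a coherent $\cD$-module $\cM$ on $f^{-1}(V)$ such that $f_+\cM$ is not coherent.
\end{proposition}
\begin{proof}
We first find a family of curves inside $X$. Take $W$ and $\Sigma$ as in (G), and pick $y_0\in W\setminus\Sigma$. Choose a coordinate polydisc $V$ centred at $y_0$ and disjoint from $\Sigma$, such that $W\cap V$ is a coordinate subspace and $f^{-1}(V)\subset\PP^N\times V$, with $N\geq2$. Let $j\colon\Delta\to V$ be the inclusion of a coordinate axis contained in $W$. Then $f^{-1}(\Delta)\to\Delta$ is a proper submersion, whose central fibre $F\subset\PP^N$ has pure dimension $d\geq1$.

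By Bertini's theorem, some linear subspace $\Lambda\subset\PP^N$ of codimension $d-1$ meets $F$ transversally, in a smooth curve $C$. Let $\Lambda'\subset\PP^N$ be a linear subspace of codimension $2$ disjoint from $C$. After shrinking $V$, the set
\[
S=f^{-1}(\Delta)\cap(\Lambda\times V)
\]
is a smooth surface, submersive over $\Delta$ and disjoint from $\Lambda'\times V$. We replace $S$ by one of its connected components, and we denote by $i\colon S\to f^{-1}(V)$ its closed embedding. Projection from $\Lambda'$ gives a finite surjective map $g\colon S\to\PP^1\times\Delta$ over $\Delta$. Thus
\[
f\circ i=j\circ p'\circ g.
\]

The branch locus $B$ of $g$ meets $\PP^1\times\{y_0\}$ in the branch locus of a finite map of smooth compact curves, which is a finite set. Let $\xi$ be the coordinate vector field on $\Delta$. The module $\cP_\xi$ of Corollary \ref{cor:P1} is free on a neighbourhood $U$ of this finite set. Since $B$ is closed and $p'$ is proper, we can shrink $V$ so that $B\subset U$.

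Lemma \ref{lem:covers}(2) now gives a locally free $\cD_S$-module $\cN$ such that $\cP_\xi$ is a direct summand of $g_+\cN$. The module $\cM=i_+\cN$ is coherent, and
\[
f_+\cM\simeq j_+p'_+g_+\cN.
\]
By (D2), the sheaf $j_+\cH^1(p'_+\cP_\xi)$ is a direct summand of $\cH^1(f_+\cM)$. On stalks, $j_+$ is the tensor product with a non-zero free module. Hence the stalk of this summand at $y_0$ contains an infinite direct sum of non-zero submodules, and $\cH^1(f_+\cM)$ is not coherent.
\end{proof}

\subsection{Generically finite maps}
Our goal in this subsection is the following statement.

\begin{proposition}\label{prop:genfinite}
Let $f\colon X\to Y$ be projective, with $X$ connected of dimension $n$. Assume that $\dim f(X)=n$ and that $f$ is not finite. Then there are an open subset $V\subset Y$ and a coherent $\cD$-module $\cM$ on $f^{-1}(V)$ such that $\dim\Char\cM=n+1$ and $f_+\cM$ is not coherent.
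\end{proposition}

The fibres of $f$ may be simply connected, so we begin by passing to a finite cover which maps to $E$. Fix $y_0\in Y$ such that $Z=f^{-1}(y_0)$ has positive dimension. Since $X$ is connected and $f$ is not constant, $\dim Z\leq n-1$.

\begin{lemma}\label{lem:incidence}
There are a neighbourhood $V$ of $y_0$ and a smooth closed hypersurface $X'\subset f^{-1}(V)\times E$, whose projections $g\colon X'\to f^{-1}(V)$ and $u\colon X'\to E$ have the following properties:
\begin{enumerate}
\item The map $g$ is finite, and $u$ is a submersion.
\item The set $g^{-1}(Z)$ contains a compact irreducible curve $C'$ on which $u$ is not constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be a coordinate ball around $y_0$ with $f^{-1}(V)\subset\PP^N\times V$. Using a Segre embedding, we view $f^{-1}(V)$ as a locally closed submanifold of some $\PP^m$, with $m>n$.

Let $T$ be the set of hyperplanes of $\PP^m$ which contain the projective tangent space of $f^{-1}(V)$ at some point of $Z$. It is the image of a $\PP^{m-n-1}$-bundle over $Z$. Hence it is a closed algebraic subset of the dual projective space, and
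\[
\dim T\leq(n-1)+(m-n-1)=m-2.
\]
Embed $E$ in the dual projective space by a complete linear system of degree $m+1$. After a general projective transformation, $E$ is disjoint from $T$. Write $H_e$ for the hyperplane corresponding to $e\in E$, and set
\[
X'=\{(x,e)\in f^{-1}(V)\times E\;:\;x\in H_e\}.
\]

The map $g$ is proper, and its fibres are hyperplane sections of the non-degenerate curve $E$. So $g$ is finite.

The points $(x,e)\in X'$ at which $H_e$ is not transversal to $f^{-1}(V)$ form a closed set disjoint from $Z\times E$. Since $X'$ is proper over $V$, we can shrink $V$ to make this set empty. The local equation of $X'$ then has non-zero differential in the variable $x$. Thus $X'$ is smooth and $u$ is a submersion.

Finally, every hyperplane meets $Z$, because $\dim Z\geq1$. The projective algebraic set $g^{-1}(Z)$ therefore surjects onto $E$, and so it contains an irreducible curve which dominates $E$.
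\end{proof}

Let $\theta=z\partial_z$ be the invariant vector field on $E$, so that $\cD_{X'\to E}=\cO_{X'}\otimes_\CC\CC[\theta]$. Let $\omega_{X'}$ be the canonical bundle, and let
\[
\cN=\omega_{X'}\otimes_{\cO_{X'}}\cD_{X'\to E}
\]
be the right module associated with the left $\cD_{X'}$-module $\cD_{X'\to E}$. Since $u$ is a submersion, $\cD_{X'\to E}$ is the quotient of $\cD_{X'}$ by the left ideal generated by the vector fields tangent to the fibres of $u$. Hence $\cN$ is coherent, and its characteristic variety is the line subbundle $u^*T^*E\subset T^*X'$.

Right multiplication by $\theta$ defines a $\cD_{X'}$-linear endomorphism $t$ of $\cN$, and $\cN\simeq\omega_{X'}\otimes_\CC\CC[t]$ as an $\cO_{X'}[t]$-module. We set $\cM'=\cN^{\LL}$. As an $\cO_{X'}$-module,
\begin{equation}\label{eq:Mprime}
\cM'\simeq u^{-1}\LL\otimes_\CC\omega_{X'}.
\end{equation}

\begin{lemma}\label{lem:soft}
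Let $h=f\circ g$. Then $\cH^0(h_+\cM')$ is not coherent on any neighbourhood of $y_0$.
\end{lemma}
\begin{proof}
Assume the contrary. By (C2), we can shrink $V$ so that $\cH^0(h_+\cM')$ is coherent and generated by a coherent $\cO_V$-submodule $\cG$. The connected component of $X'$ containing $C'$ contributes a direct summand of $h_+\cM'$. We replace $X'$ by this component, and $\cG$ by its projection to the corresponding summand, which is again coherent by (C2).

The map $h$ is proper and has generic rank $n$. Let $W=h(X')$ and $\Sigma$ be as in (G), and set
\[
V^\circ=V\setminus\Sigma,\qquad W^\circ=W\setminus\Sigma,\qquad X^\circ=h^{-1}(V^\circ).
\]
Over $V^\circ$, the map $h$ is the composite of a finite covering $c\colon X^\circ\to W^\circ$ and a closed embedding $i\colon W^\circ\to V^\circ$. Therefore
\[
\cH^0(h_+\cM')|_{V^\circ}\simeq i_+c_*(\cM'|_{X^\circ}).
\]
This module is non-zero, so $\cG|_{V^\circ}$ is a non-zero coherent sheaf supported on $W^\circ$.

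Let $\cG_0\subset\cG|_{V^\circ}$ be the subsheaf killed by the ideal $\cI$ of $W^\circ$. It is a coherent $\cO_{W^\circ}$-module. It is non-zero, because $\cG|_{V^\circ}$ is locally killed by a power of $\cI$. By (D2), it is contained in $c_*(\cM'|_{X^\circ})$. By adjunction, we obtain a non-zero $\cO_{X^\circ}$-linear map $c^*\cG_0\to\cM'|_{X^\circ}$. Its image is a non-zero $\cO_{X^\circ}$-submodule of finite type.

On the other hand, $X^\circ$ is the complement of a proper analytic subset in the connected manifold $X'$. So $X^\circ$ is connected, and $\pi_1(X^\circ)\to\pi_1(X')$ is surjective. The normalization of $C'$ maps non-constantly to $E$ through $X'$. Hence the image of $\pi_1(X')$ in $\pi_1(E)$ has finite index, and $\chi\circ u_*$ is non-zero on $\pi_1(X^\circ)$. In view of \eqref{eq:Mprime}, this contradicts Lemma \ref{lem:nosubsheaf}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genfinite}]
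By Lemma \ref{lem:finite}, $g_+\cM'$ is a bounded coherent complex. By Lemma \ref{lem:soft}, the complex $f_+g_+\cM'$ is not coherent. Coherent complexes form a triangulated subcategory, so some cohomology sheaf $\cM$ of $g_+\cM'$ has a non-coherent direct image.

By Lemma \ref{lem:finite} and \eqref{eq:estimate}, every point of $\Char\cM$ has the form $(g(x'),\zeta)$, where $g^*\zeta\in u^*T^*E$ at $x'$. These points form the image of the conormal bundle of $X'$ in $f^{-1}(V)\times E$, which is a manifold of dimension $n+1$. Hence $\dim\Char\cM\leq n+1$. If the inequality were strict, $\cM$ would be holonomic. It would then be good by \cite{Mal04}, and $f_+\cM$ would be coherent by Theorem \ref{thm:kashiwara}.
\end{proof}

\section{Coherence for modules which are good along the base}\label{sec:positive}
In this section, $p\colon X\times Y\to Y$ is the projection and $\cR=\cD_{X\times Y/Y}$. We abbreviate $\cO=\cO_{X\times Y}$ and $\cD=\cD_{X\times Y}$. We will establish the following result.

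\begin{theorem}\label{thm:positive}
Let $\cM$ be a coherent $\cD$-module whose support is proper over $Y$. If $\cM$ is good along $Y$, then $p_+\cM$ is coherent.
\end{theorem}

We deduce it from a finiteness statement for $\cR$-modules, which requires no global filtration.

\subsection{Finiteness for relative $\cD$-modules}
The analytic input is the following case of the theorem of Kiehl and Verdier. When $\Delta$ is a point, it follows from the finiteness theorem of L.~Schwartz.

\begin{theorem}[{\cite{KV71}; see also \cite{Dou74} and \cite[Chapter IX, \S5]{Dem}}]\label{thm:KV}
Let $\Delta$ be an open polydisc. For $j\in\ZZ$, let $\rho^j\colon P^j\to Q^j$ be a nuclear map of nuclear Fr\'echet spaces, with $P^j=Q^j=0$ for $j\gg0$. Suppose that $\cO(\Delta)\cotimes P^\bullet$ and $\cO(\Delta)\cotimes Q^\bullet$ carry continuous $\cO(\Delta)$-linear differentials for which $\mathrm{id}\cotimes\rho^\bullet$ is a quasi-isomorphism of complexes. Then the complex of sheaves $\Omega\mapsto\cO(\Omega)\cotimes P^\bullet$ on $\Delta$, obtained by extension of scalars, has $\cO_\Delta$-coherent cohomology.
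\end{theorem}

We also need an algebraic observation.

\begin{lemma}\label{lem:kernel}
Let $\cP$ be a coherent $\cR$-module, let $\cQ$ be coherent over $\cR$ or over $\cD$, and let $\varphi\colon\cP\to\cQ$ be $\cR$-linear. Then $\ker\varphi$ is $\cR$-coherent. If $\cP$ is generated by a coherent $\cO$-submodule, then so is $\ker\varphi$ near any compact set. In particular, an $\cR$-submodule of finite type of a coherent $\cD$-module is $\cR$-coherent.
\end{lemma}
\begin{proof}
The first assertion is local, so we may assume that $\cP$ is generated by a coherent $\cO$-submodule $\cG$. Let $\cG_k\subset\cP$ be the $\cO$-submodule obtained from $\cG$ by applying the operators in $\cR$ of order at most $k$. By (C2), both $\cG_k$ and $\varphi(\cG_k)$ are $\cO$-coherent, and hence so is $\cG_k\cap\ker\varphi$. These sheaves generate an increasing sequence of coherent $\cR$-submodules of $\cP$, whose union is $\ker\varphi$. By (C1), the sequence is stationary near any compact set. For the last assertion, we take $\cP$ to be free.
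\end{proof}

\begin{proposition}\label{prop:relative}
Let $\cN$ be a coherent $\cR$-module whose support is proper over $Y$. Then $Rp_*(\cN\Lotimes_{\cR}\cO)$ has $\cO_Y$-coherent cohomology.
\end{proposition}
\begin{proof}
Fix $y\in Y$. Since the support is proper, we can choose finitely many pairs of concentric coordinate balls $U_i'\Subset U_i$ in $X$, and a polydisc $\Delta$ around $y$, with the following properties:
\begin{itemize}
\item each $U_i$, as well as $\Delta$, is relatively compact in its coordinate chart;
\item the sets $U_i'\times\Delta$ cover $\supp\cN\cap(X\times\Delta)$;
\item near each $\overline{U_i}\times\overline{\Delta}$, the module $\cN$ is generated by a coherent $\cO$-submodule.
\end{itemize}
For a non-empty set of indices $\alpha$, put
\[
U_\alpha=\bigcap_{i\in\alpha}U_i,\qquad
U'_\alpha=\bigcap_{i\in\alpha}U'_i,\qquad
K_\alpha=\Bigl(\bigcap_{i\in\alpha}\overline{U_i}\Bigr)\times\overline{\Delta}.
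\]
The first two sets are Stein, and the compact set $K_\alpha$ has a basis of Stein neighbourhoods.

We first construct compatible free resolutions, following the method of \cite{FK71}. By a \emph{system} we mean the following data:
\begin{itemize}
\item for each $\alpha$, a coherent $\cR$-module $\cK_\alpha$, defined near $K_\alpha$ and generated there by a coherent $\cO$-submodule;
\item for $\alpha\subset\beta$, an $\cR$-linear map $\cK_\alpha\to\cK_\beta$ defined near $K_\beta$, compatibly with identities and composition.
\end{itemize}
The restrictions of $\cN$ form a system. Let $\cR[\alpha]$ be the system which equals $\cR$ at the indices $\beta\supset\alpha$ and is zero elsewhere, with the evident maps. A morphism $\cR[\alpha]\to\cK$ is the same as a section of $\cK_\alpha$ near $K_\alpha$. By Cartan's Theorem A, every system is a quotient of a finite direct sum of systems $\cR[\alpha]$. By Lemma \ref{lem:kernel}, the kernel is again a system.

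Iterating, we obtain resolutions $\cL_\alpha^\bullet\to\cN$ by finite free $\cR$-modules in degrees at most $0$, together with strictly compatible maps $\cL_\alpha^\bullet\to\cL_\beta^\bullet$. The whole resolution $\cL^\bullet_\alpha$ is defined on $U_\alpha\times\Delta$, because this open set is contained in $K_\alpha$.

Set $\cC_\alpha^\bullet=\cL_\alpha^\bullet\otimes_{\cR}\cO$. These are complexes of finite free $\cO$-modules. Their differentials and transition maps are matrices of relative differential operators, so they are continuous and $\cO_Y$-linear. For $\Omega\subset\Delta$ open, let $C(\Omega)$ be the total complex of the alternating \v{C}ech double complex
\[
\bigoplus_{|\alpha|=a+1}\Gamma(U_\alpha\times\Omega,\cC_\alpha^b).
\]
Define $C'(\Omega)$ in the same way with the sets $U'_\alpha$. Both complexes are bounded above, and have finitely many summands in each degree.

We claim that, for $\Omega$ Stein, both compute $R\Gamma(X\times\Omega,\cN\Lotimes_{\cR}\cO)$. Let $\cS^\bullet\to\cO$ be the relative Spencer complex, which is a bounded resolution by locally free left $\cR$-modules. On $U_\alpha\times\Delta$ we have quasi-isomorphisms
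\[
\cC^\bullet_\alpha\longleftarrow\cL_\alpha^\bullet\otimes_{\cR}\cS^\bullet\longrightarrow\cN\otimes_{\cR}\cS^\bullet,
\]
which commute with the transition maps. By Cartan's Theorem B, the terms of $\cC_\alpha^\bullet$ are acyclic on $U_\alpha\times\Omega$. Since a manifold has finite cohomological dimension, the sections of $\cC^\bullet_\alpha$ compute its hypercohomology there. The Mayer--Vietoris principle now identifies $C(\Omega)$ with
\[
R\Gamma\Bigl(\bigcup_iU_i\times\Omega,\ \cN\otimes_{\cR}\cS^\bullet\Bigr)
\simeq R\Gamma\bigl(X\times\Omega,\ \cN\otimes_{\cR}\cS^\bullet\bigr).
\]
The last isomorphism holds because the union contains the support over $\Omega$. The same argument applies to $C'(\Omega)$, which proves the claim.

These identifications are compatible with restriction. Hence $C(\Delta)\to C'(\Delta)$ is a quasi-isomorphism, and the cohomology sheaves of $\Omega\mapsto C(\Omega)$ are those of $Rp_*(\cN\Lotimes_{\cR}\cO)|_\Delta$.

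Finally, $\cO(U_\alpha\times\Omega)\simeq\cO(\Omega)\cotimes\cO(U_\alpha)$, and similarly for $U'_\alpha$. The restriction $\cO(U_\alpha)\to\cO(U'_\alpha)$ is a nuclear map of nuclear Fr\'echet spaces, since $U'_\alpha\Subset U_\alpha$. We conclude by Theorem \ref{thm:KV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The statement is local on $Y$, so we fix coordinates near a point $y$. Then $\cD=\bigoplus_\beta\cR\,\partial_y^\beta$ is a free left $\cR$-module.

We first treat induced modules. Let $\cN$ be as in Proposition \ref{prop:relative}. In $\cD_{X\times Y\to Y}=\cO\otimes_{p^{-1}\cO_Y}p^{-1}\cD_Y$, the ring $\cR$ acts only on the first factor. The projection formula gives
\[
p_+(\cN\otimes_{\cR}\cD)\simeq Rp_*(\cN\Lotimes_{\cR}\cO)\otimes_{\cO_Y}\cD_Y.
\]
Since $\cD_Y$ is flat over $\cO_Y$, this complex is coherent by Proposition \ref{prop:relative}.

Now let $\cM$ be good along $Y$. After shrinking $Y$, choose an $\cR$-submodule $\cN\subset\cM$ of finite type which generates $\cM$. It is coherent by Lemma \ref{lem:kernel}. We obtain an exact sequence of coherent $\cD$-modules supported in $\supp\cM$,
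\begin{equation}\label{eq:presentation}
0\longrightarrow\cM_1\longrightarrow\cM_0\longrightarrow\cM\longrightarrow0,
\qquad\cM_0=\cN\otimes_{\cR}\cD.
\end{equation}

We claim that $\cM_1$ is good along $Y$. The subsheaf $G_k=\bigoplus_{|\beta|\leq k}\cN\otimes\partial_y^\beta$ of $\cM_0$ is an $\cR$-submodule. It is a successive extension of copies of $\cN$, so it is coherent. By Lemma \ref{lem:kernel}, the kernel $\cM_1\cap G_k$ of $G_k\to\cM$ is $\cR$-coherent. These kernels generate an increasing sequence of coherent $\cD$-submodules with union $\cM_1$. By (C1), the sequence is stationary near each compact fibre of $\supp\cM\to Y$. By properness it is stationary locally on $Y$, which proves the claim.

We now show, by descending induction on $j$, that $\cH^j(p_+\cM)$ is coherent for all $Y$ and all $\cM$ which are good along $Y$. This sheaf vanishes for $j>2\dim X$. Assume the statement for $j+1$, and consider the exact sequence given by \eqref{eq:presentation}:
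\[
\cH^j(p_+\cM_1)\to\cH^j(p_+\cM_0)\to\cH^j(p_+\cM)\to\cH^{j+1}(p_+\cM_1)\to\cH^{j+1}(p_+\cM_0).
\]
The second, fourth and fifth terms are coherent, so $\cH^j(p_+\cM)$ is of finite type. This conclusion holds for every module which is good along $Y$, in particular for $\cM_1$. The image of the first map is therefore a submodule of finite type of a coherent module, so it is coherent. Hence $\cH^j(p_+\cM)$ is an extension of two coherent modules.
\end{proof}

\begin{remark}
Being good along $Y$ is strictly weaker than being good. Let $t$ act on $\cD_E$ by left multiplication by $\theta$. For the right $\cO_E$-module structure, we have $(\cD_E)^{\LL}\simeq\LL\otimes_\CC\cO_E$. By Lemma \ref{lem:nosubsheaf}, this module has no non-zero coherent $\cO_E$-submodule. Theorem \ref{thm:positive} nevertheless applies to it, with $Y$ a point.
\end{remark}

\subsection{The classification}
We can now assemble the results of the last two sections.

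\begin{theorem}\label{thm:classification}
Let $f\colon X\to Y$ be a projective morphism of complex manifolds, with $X$ connected. Then $f_+$ preserves coherence over every open subset of $Y$ if and only if $f$ is finite or constant.
\end{theorem}
\begin{proof}
The finite case is Lemma \ref{lem:finite}. If $f$ is constant, then $X$ is compact, and $f$ is the composite of the map from $X$ to a point with a closed embedding. The first map preserves coherence by Theorem \ref{thm:positive}, and the second by (D2).

If $f$ is neither finite nor constant, then $\dim f(X)>0$. We apply Proposition \ref{prop:fibration} when $\dim f(X)<\dim X$, and Proposition \ref{prop:genfinite} when $\dim f(X)=\dim X$.
\end{proof}

\end{document}
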